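\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\into}{\hookrightarrow}

\title[Polydisks in ellipsoids of arbitrary eccentricity]{Symplectic embeddings of four-dimensional polydisks into ellipsoids of arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leaving aside four values, we determine the real numbers $b\ge1$ for which inclusion is the optimal symplectic embedding of $P(a,1)$ into $E(bc,c)$ for all $1\le a\le2$. They are the numbers $b\ge2$ and the numbers $b=2-2/\ell$ with $\ell\ge2$ an integer. Thus the expected extension of the theorems of Hutchings and of Digiosia, Nelson, Ning, Weiler and Yang to all ellipsoids is false. We also show, for every $b$, that inclusion is not optimal once $a>\lfloor b\rfloor+1$. The new embeddings come from pairs of circle diffeomorphisms without a common invariant measure. The obstructions combine the Hutchings criterion with positivity of intersections.
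\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the ratio of the axes of an ellipsoid is an integer, a short polydisk embeds symplectically in it only if it is already contained in it \cite{H}. The same holds for many half integer ratios \cite{DNNWY}, and it has been expected to hold for all ratios. We show that for ratios between $1$ and $2$ the answer depends on the arithmetic of the ratio.

In Section \ref{sec:emb} we construct embeddings that beat inclusion for all ratios in this interval outside one sequence. In Section \ref{sec:obs} we prove that inclusion is optimal for all but four members of that sequence. Section \ref{sec:open} describes what remains open.

\subsection{Embeddings of four-dimensional polydisks into ellipsoids}

On $\C^2$ put $x=\pi|z_1|^2$ and $y=\pi|z_2|^2$. Let $\theta_1,\theta_2\in\R/\Z$ be the angles, so that $\omega=dx\wedge d\theta_1+dy\wedge d\theta_2$. For $a,b\ge1$ and $c>0$ we consider
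\[
P(a,1)=\{x\le a,\ y\le1\},\qquad E(bc,c)=\{x+by\le bc\}.
\]
The first is contained in the second exactly when $a+b\le bc$. We say that \emph{inclusion is optimal at $(a,b)$} if the existence of a symplectic embedding $P(a,1)\into E(bc,c)$ implies $a+b\le bc$.

\begin{theorem}\label{thm:main}
Let $b\ge1$ be a real number other than $\frac43,\frac32,\frac85,\frac53$. Inclusion is optimal at $(a,b)$ for all $1\le a\le2$ if and only if
\[
b\ge2\qquad\text{or}\qquad b=2-\frac2\ell\ \text{ for an integer }\ell\ge2 .
\]
\end{theorem}

The excluded values are those with $\ell=3,4,5,6$, and we do not decide them. The two directions of Theorem \ref{thm:main} come from the following more precise statements.

\begin{theorem}\label{thm:emb}
Let $a,b\ge1$, $N=\lfloor b\rfloor+1$ and $\kappa=1/(N-b)$.
\begin{enumerate}[\em (i)]
\item $P(a,1)\into E(bc,c)$ whenever $bc>N+ab/N$.
\item Suppose that $\kappa\notin\Z$, and if $N=2$ suppose also that $2\kappa\notin\Z$. Then $P(a,1)\into E(bc,c)$ for some $c$ with $bc<N+ab/N$.
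\end{enumerate}
\end{theorem}

At $a=N$ the quantity $N+ab/N$ equals $a+b$, so the embeddings in (ii) beat inclusion.

\begin{theorem}\label{thm:obs}
Let $b=2-2/\ell$ with $\ell\ge7$ an integer, and let
\[
1\le a\le a_\ell:=\min\Big\{\frac{13}3,\frac{20}{2b+1}\Big\}-\frac4b .
\]
Then
\[
\inf\{bc\mid P(a,1)\into E(bc,c)\}=\min\{a+b,\ 2+ab/2\}.
\]
\end{theorem}

Here $a_7=2$, and $a_\ell>2$ for $\ell\ge8$. For these ellipsoids, then, inclusion is optimal exactly when $a\le2$. For $\ell\ge8$ the embedding of Theorem \ref{thm:emb}(i) is optimal on an interval beyond $2$.

For general $b$, the transition takes place in an interval of length at most one.

\begin{theorem}\label{thm:window}
Let $a,b\ge1$.
\begin{enumerate}[\em (i)]
\item Inclusion is optimal if $a\le b$.
\item Inclusion is not optimal if $a>\lfloor b\rfloor+1$.
\item Inclusion is optimal if $b=3/2$ and $a\le5/3$.
\end{enumerate}
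In particular, for $b=p/2$ with $p\ge3$ odd, inclusion is optimal for $a\le\max\{p/2,5/3\}$ and is not optimal for $a>(p+1)/2$.
\end{theorem}

\subsection{Comparison with earlier results}

Hutchings \cite[Thm.~1.5]{H} proved that inclusion is optimal when $a\le2$ and $b$ is an integer. Digiosia, Nelson, Ning, Weiler and Yang \cite{DNNWY} proved it for $b=p/2$ and $a\le2-1/d_0$, where $d_0\ge3$ is prime and $p\ge4d_0+1$ is odd. They also obtained shorter ranges for small $p$, such as $a\le4/3$ for $p=3$. They remarked that they saw no reason for the conclusion to fail for general ellipsoids.

The strongest previous result is due to Hind and Zhang \cite[Thm.~C]{HZ}. It shows that inclusion is optimal for $a\le b$, and hence for $a\le2\le b$. They also note that folding \cite{Sch} beats inclusion for $a>2b+2$. Theorem \ref{thm:window}(i) is therefore not new; we include a short proof by a different method. The region $1<b<a\le2$ was left open in \cite{HZ}, and it is the subject of Theorem \ref{thm:main}.

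Theorem \ref{thm:emb}(i) concerns the polydisks contained in $E(Nc,bc/N)$. It is closely related to the known theory of embeddings between ellipsoids \cite{M,CG}. What we need is an explicit form of the embedding, which we perturb to obtain (ii).

Our construction borrows Sullivan's averaging argument \cite{Su}. Its use of two conjugated rotations is in the spirit of \cite{JN,CW}. For the obstructions, the study of repeated factors in high powers of a generator is due to Christianson and Nelson \cite{CN}. Positivity of intersections has been combined with embedded contact homology (ECH) cobordism maps in \cite{HRWY,Co}.

\subsection{Review of convex generators and the Hutchings criterion}

We follow \cite{H}. A \emph{convex generator} $\Lambda$ is a commutative product of symbols $e_{p,q}$ and $h_{p,q}$, with $p,q\ge0$ coprime. No $h_{p,q}$ is repeated, and $h_{1,0},h_{0,1}$ do not occur. Arranging the vectors $(p,-q)$ by decreasing slope gives a lattice path from $(0,y(\Lambda))$ to $(x(\Lambda),0)$. With the axes it bounds a convex region $\Delta(\Lambda)$.

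Let $m(\Lambda)$ be the number of factors, $h(\Lambda)$ the number of factors $h_{p,q}$, and $L(\Lambda)$ the number of lattice points in $\Delta(\Lambda)$. We call $\Lambda$ \emph{elliptic} if $h(\Lambda)=0$. Set
\[
I(\Lambda)=2(L(\Lambda)-1)-h(\Lambda),\qquad B(\Lambda)=x(\Lambda)+y(\Lambda)+m(\Lambda).
\]
The action of $\Lambda$ for $P(a,1)$ is $x(\Lambda)+ay(\Lambda)$. Its action for $E(bc,c)$ is
\[
A(\Lambda)=c\cdot\max\{i+bj\mid (i,j)\in\Delta(\Lambda)\}.
\]

Write $\Lambda_1\cdot\Lambda_2$ for twice the mixed area of $\Delta(\Lambda_1)$ and $\Delta(\Lambda_2)$. This pairing is symmetric, additive under products and independent of the labels $e,h$. It satisfies
\[
\Lambda\cdot e_{p,q}=\max\{qi+pj\mid(i,j)\in\Delta(\Lambda)\},\qquad
\Lambda\cdot\Lambda=2\operatorname{Area}\Delta(\Lambda).
\]
In particular $\Lambda_1\cdot\Lambda_2\ge x(\Lambda_1)\,y(\Lambda_2)$. Pick's theorem gives
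\begin{equation}\label{eq:pick}
I(\Lambda)=\Lambda\cdot\Lambda+B(\Lambda)-h(\Lambda),\qquad
I(\Lambda_1\Lambda_2)=I(\Lambda_1)+I(\Lambda_2)+2\,\Lambda_1\cdot\Lambda_2 .
\end{equation}

We use the Hutchings criterion for several generators at once.

\begin{proposition}\label{prop:crit}
Suppose $P(a,1)\into E(bc,c)$, and let $\cL$ be a finite set of elliptic generators. There is a set $\cC$ of pairs $(\Lambda',\Lambda)$ of nonempty convex generators with the following properties.
\begin{enumerate}[\em (a)]
\item Each pair satisfies $I(\Lambda)=I(\Lambda')$, as well as the \emph{action} and \emph{genus} inequalities
\[
x(\Lambda)+ay(\Lambda)\le A(\Lambda'),\qquad
x(\Lambda)+y(\Lambda)-\tfrac12h(\Lambda)\ge B(\Lambda')-1 .
\]
\item Each $\Lambda'\in\cL$ has a \emph{factorization} by pairs $(\Lambda_i',\Lambda_i)\in\cC$, possibly with repetitions. This means that $\Lambda'=\prod\Lambda_i'$, that $\prod\Lambda_i$ is a convex generator, and that $\Lambda_i\cdot\Lambda_j=\Lambda_i'\cdot\Lambda_j'$ for $i\ne j$.
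\item If $(\Lambda_1',\Lambda_1)$ and $(\Lambda_2',\Lambda_2)$ are distinct pairs in $\cC$ and $\Lambda_1$ is elliptic, then $\Lambda_1\cdot\Lambda_2\le\Lambda_1'\cdot\Lambda_2'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:pick}, (a) and (b) are conclusions of \cite[Thm.~1.19]{H}. That theorem assumes that $\Lambda'$ is minimal, but only to know that $\Lambda'$ is a cycle representing a nonzero class in ECH. This holds for every elliptic generator by \cite[App.~A]{H} and \cite[Cor.~4.15]{Ch}; see also \cite[Rem.~3.2]{Co}.

To obtain (c), we recall how the theorem is proved in \cite[\S\S5--6]{H}. The boundaries of the polydisk and the ellipsoid are perturbed to contact spheres $Y$ and $Y'$. Up to a prescribed action, their ECH generators are the convex generators. The ECH index is $I$, and the actions are as above up to a small error. One fixes a generic almost complex structure $J$ on the completed cobordism from $Y'$ to $Y$, and a chain map $\phi$ inducing the cobordism map. If $\Lambda$ occurs in $\phi(\Lambda')$, there is a $J$-holomorphic current from $\Lambda'$ to $\Lambda$. Its irreducible somewhere injective components, counted with multiplicity, give the factorization.

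Use the same $Y$, $Y'$ and $J$ for all members of $\cL$. Choose one such current for each member, and let $\cC$ record the ends of all their components. Distinct pairs come from distinct curves $C_1$ and $C_2$, whose union is somewhere injective. The index inequality \cite[Thm.~4.15]{Hi} and the genericity of $J$ give
\[
I(\Lambda_1'\Lambda_2')-I(\Lambda_1\Lambda_2)\ge\operatorname{ind}(C_1)+\operatorname{ind}(C_2)\ge0 .
\]
By \eqref{eq:pick}, this is (c).

Finally, only finitely many generators have a given index, so only finitely many sets $\cC$ can occur. One of them occurs for a sequence of perturbations tending to zero. For that set the action inequality holds without error.
\end{proof}

\section{Embedding polydisks into ellipsoids}\label{sec:emb}

In this section we prove Theorem \ref{thm:emb}. Put
\[
\delta=N-b,\qquad t=x+Ny,\qquad H=x+by=\frac{bt+\delta x}N,\qquad H_0=N+\frac{ab}N .
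\]
Note that $H\le t$ and $H_0\ge N+\frac12$. Our task is to embed $P(a,1)$ so that the maximum of $H$ on the image is close to $H_0$ in case (i), and smaller than $H_0$ in case (ii).

\subsection{An equivariant embedding}

Let $\D\subset\C$ be the closed disk of area $1$. On the torus with coordinates $(\theta_1,\theta_2)$, consider the circle $Z=\{\theta_2=N\theta_1\}$. Its complement has coordinates $(s,\varphi)\in\R/\Z\times(0,1/N)$, defined by
\begin{equation}\label{eq:s}
\theta_1=s+\varphi,\qquad\theta_2=Ns .
\end{equation}

\begin{lemma}\label{lem:psi}
For $0<\eta<\frac18$ there is a symplectic embedding $\Psi_\eta:\C\times\D\to\C^2$ that preserves $t$ and has the following property. If $t(z)\ge N+\frac14$, then $\Psi_\eta(z)$ has $0<x<N+\eta$, its angles lie off $Z$, and its coordinate $s$ equals $\theta_1(z)$.
\end{lemma}

\begin{proof}
On $\{z_1\ne0\}$ use the coordinates $t$, $\theta_1$ and $\zeta=e^{-2\pi iN\theta_1}z_2$, where $\pi|\zeta|^2<t/N$. Then $\omega=dt\wedge d\theta_1+\sigma$, with $\sigma$ the area form in $\zeta$. In these coordinates, the part of $\C\times\D$ where $t>N$ is $(N,\infty)\times\R/\Z\times\D$.

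Choose an area preserving embedding $(X,\varphi):\D\to(0,N+\eta)\times(0,1/N)$. For $t\ge t_1:=N+\frac18$ define
\[
j_t(\zeta)=\sqrt{\frac{t-X(\zeta)}{N\pi}}\;e^{-2\pi iN\varphi(\zeta)} .
\]
This is an area preserving embedding of $\D$ into the open disk of area $t/N$. The map
\[
(t,s,\zeta)\mapsto(t,\ s+\varphi(\zeta),\ j_t(\zeta))
\]
has $x=X(\zeta)$ and $\theta_2=Ns$, as required. It is symplectic, because it pulls $\omega$ back to
\[
dX\wedge(ds+d\varphi)+(dt-dX)\wedge ds=dt\wedge ds+\sigma .
\]

It remains to join this map to the identity. The space of area preserving embeddings of $\D$ into an open disk is connected. So there is a smooth family $k_t$, $t>N$, of area preserving embeddings of $\D$ into the open disk of area $t/N$, equal to the inclusion for $t\le t_1$ and to $j_t$ for $t\ge N+\frac14$. The map
\[
(t,s,\zeta)\mapsto(t,\ s+g_t(\zeta),\ k_t(\zeta))
\]
is injective. It is symplectic exactly when $dg_t=-k_t^*(\iota_{\dot k_t}\sigma)$ on $\D$. The right side is closed, so a solution exists and is unique up to a function of $t$. We may therefore take $g_t=0$ for $t\le t_1$ and $g_t=\varphi$ for $t\ge N+\frac14$. Extend the map by the identity on $\{t\le t_1\}$.
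\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}(i)]
On $\Psi_\eta(P(a,1))$ we have $t\le a+N$. Where $t\le N+\frac14$ we have $H\le t<H_0$. Elsewhere
\[
H\le\frac{b(a+N)+\delta(N+\eta)}N=H_0+\frac{\delta\eta}N .
\]
Now take $\eta$ small.
\end{proof}

As $\eta\to0$, the maximum of $H$ on the image is approached along the torus
\[
T_0=\{x=N,\ y=a/N\}.
\]
The coordinate $s$ jumps by $1/N$ across $Z\subset T_0$, while the first return map of the characteristic flow to $Z$ is a rotation by $\kappa$. We shall move these two rotations relative to each other and exploit their failure to commute.

\subsection{Circle maps without a common invariant measure}

For the rest of this section assume the hypotheses of Theorem \ref{thm:emb}(ii).

Let $\chi$ be compactly supported in $(0,\infty)$ and equal to $1$ near $N$. Let $\psi$ be the time $\tau$ flow of the Hamiltonian $\chi(x)(x-N)\cos2\pi\theta_1$ on the $z_1$-plane. It preserves the circle $x=N$. On that circle it is given by a map $g:\R\to\R$ with $g(\theta)=\theta+\tau\cos2\pi\theta+O(\tau^2)$. For small $\tau>0$ we have
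\begin{equation}\label{eq:small}
|x\circ\psi-x|<\tfrac18,\qquad \partial_x(x\circ\psi)>b/N,\qquad 0<g'<N/b .
\end{equation}
Define lifts of circle diffeomorphisms by
\[
\gamma(\theta)=\frac{N\theta-bg(\theta)}\delta,\qquad
f(\theta)=\gamma^{-1}(\gamma(\theta)+\kappa),\qquad S(\theta)=\theta+\frac1N .
\]

\begin{lemma}\label{lem:circle}
For small $\tau>0$ there are a smooth function $G$ on $\R/\Z$ and an integer $n\ge1$ such that $W=G\circ S^{-1}-G$ satisfies $\sum_{i=1}^nW(f^i\theta)\le-1$ for all $\theta$.
\end{lemma}

\begin{proof}
Put $\lambda=b\tau/\delta$, so that $\gamma(\theta)=\theta-\lambda\cos2\pi\theta+O(\tau^2)$. For $k,l\in\{1,-1\}$ we have
\[
f^k\theta=\theta+k\kappa+\lambda\big(\cos2\pi(\theta+k\kappa)-\cos2\pi\theta\big)+O(\tau^2).
\]
Hence
\[
f^kS^l\theta-S^lf^k\theta=-4\lambda\sin(\pi k\kappa)\sin\Big(\frac{\pi l}N\Big)\cos\Big(2\pi\theta+\pi k\kappa+\frac{\pi l}N\Big)+O(\tau^2).
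\]
The sines are nonzero, since $\kappa\notin\Z$ and $N\ge2$. The four cosines have a common zero only if $2\kappa\in\Z$ and $N=2$, which we have excluded. So for small $\tau$, every $\theta$ is moved by at least one of the four commutators $C=(S^lf^k)^{-1}f^kS^l$.

Suppose that a probability measure $\mu$ on $\R/\Z$ is invariant under both $f$ and $S$. Lift it to $\R$, and let $M$ be a distribution function for the lift. Composing $M$ with $f$ or $S$ changes it by a constant, so $M\circ C=M$ for each commutator $C$. If $C\theta\ne\theta$, then $M$ takes the same value at $C^{-1}\theta$ and $C\theta$. These points lie on opposite sides of $\theta$, so $\theta$ is not in the support of $\mu$. The support is therefore empty, a contradiction.

It follows that the set $\{(S^{-1})_*\mu-\mu\}$, where $\mu$ ranges over the $f$-invariant probability measures, does not contain $0$. This set is convex and weak-$*$ compact. By the Hahn--Banach theorem there is a continuous $G$ with $\int W\,d\mu\le-1$ for all such $\mu$. We may take $G$ smooth, by approximating and rescaling.

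If the conclusion failed for every $n$, the uniform measures on the offending orbit segments would have a weak-$*$ limit point $\mu$. This measure would be $f$-invariant and would satisfy $\int W\,d\mu\ge0$, which is impossible.
\end{proof}

Fix such $\tau$ and $G$, and put
\[
H_1=H\circ(\psi\times\mathrm{id})=\frac bN\,t+\rho(z_1),\qquad \rho=x\circ\psi-\frac bN\,x .
\]
The function $\rho$ equals $\delta$ on the circle $x=N$, and it increases strictly with $x$ by \eqref{eq:small}. Thus
\begin{equation}\label{eq:max}
H_1\le H_0\ \text{ on }\{x\le N,\ t\le a+N\},\quad\text{with equality only on }T_0 .
\end{equation}
Let $R$ be the Hamiltonian vector field of $H_1$. It is tangent to $T_0$, and there it moves $(g(\theta_1),\theta_2)$ with constant velocity $(1,b)$.

\begin{lemma}\label{lem:avg}
There are smooth functions $u$ and $F$ on $T_0$ such that $u\ge\frac bNG'(s)$ on $T_0\setminus Z$ and $u+RF<0$ on $T_0$.
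\end{lemma}

\begin{proof}
Along $R$, the derivative of $N\theta_1-\theta_2$ is $N/g'-b>0$. So $Z$ is a transverse circle that meets every orbit, and the return times are bounded above and away from zero. An orbit leaving $Z$ at $\theta_1=\theta$ returns at $\theta_1=\theta'$, where
\[
N(\theta'-\theta)-b\big(g(\theta')-g(\theta)\big)=1 .
\]
That is, $\theta'=f(\theta)$. By \eqref{eq:s}, during this passage $s$ runs from $\theta$ to $f(\theta)-1/N$ at speed $b/N$. The time integral of $v=\frac bNG'(s)$ over the passage is therefore
\[
G\big(f\theta-\tfrac1N\big)-G(\theta)=W(f\theta)+G(f\theta)-G(\theta).
\]
Sum over successive passages and apply Lemma \ref{lem:circle}. We find constants $\alpha,K>0$ such that the integral of $v$ over any orbit segment of duration $T$ is at most $K-2\alpha T$.

Choose a smooth $u$ with $v\le u\le\sup|v|$ that equals $v$ outside a thin neighborhood of $Z$. Since $R$ is transverse to $Z$, for a sufficiently thin neighborhood the corresponding integrals of $u$ are at most $K+1-\alpha T$. Fix $T>(K+1)/\alpha$, let $\Phi_r$ be the flow of $R$, and set
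\[
F=\frac1T\int_0^T(T-r)\,u\circ\Phi_r\,dr .
\]
Integration by parts gives $u+RF=\frac1T\int_0^Tu\circ\Phi_r\,dr<0$.
\end{proof}

\subsection{Pushing the polydisk inside}

\begin{proof}[Proof of Theorem \ref{thm:emb}(ii)]
For small $\varepsilon>0$, the set $\{x\le a+\varepsilon G'(\theta_1)\}$ in the $z_1$-plane is a smooth disk of area $a$. Hence $P(a,1)$ is symplectomorphic to
\[
P_\varepsilon=\{x\le a+\varepsilon G'(\theta_1),\ y\le1\}.
\]
Put $Q_\varepsilon=\Psi_{\varepsilon^2}(P_\varepsilon)$. These sets are uniformly bounded.

Extend $F$ to a compactly supported function on $\C^2$. Let $\Xi_\varepsilon$ be the Hamiltonian flow of $\pm F$, with the sign chosen so that
\[
H_1\circ\Xi_\varepsilon=H_1+\varepsilon RF+O(\varepsilon^2).
\]
Regard $u$ as a function of $(\theta_1,\theta_2)$. By Lemma \ref{lem:avg}, there are a neighborhood $U$ of $T_0$ and a constant $\nu>0$ such that $u+RF\le-\nu$ on $U$.

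Let $z\in Q_\varepsilon$. If $t\le N+\frac14$ at $z$, then $H_1(z)\le H_0-\frac18$ by \eqref{eq:small}. Otherwise Lemma \ref{lem:psi} gives
\[
x<N+\varepsilon^2,\qquad t\le a+N+\varepsilon G'(s).
\]
If in addition $z\notin U$, then \eqref{eq:max} and compactness show that $H_1(z)$ is smaller than $H_0$ by a positive amount independent of small $\varepsilon$. If $z\in U$, then $H_1(z)\le H_0+\varepsilon u+O(\varepsilon^2)$, and so
\[
H_1(\Xi_\varepsilon z)\le H_0-\nu\varepsilon+O(\varepsilon^2).
\]
The implied constants depend only on $\rho$, $H_1$ and $F$.

Thus for small $\varepsilon$ we have $H_1\circ\Xi_\varepsilon<H_0$ on $Q_\varepsilon$. The compact set $(\psi\times\mathrm{id})(\Xi_\varepsilon(Q_\varepsilon))$ is a symplectic image of $P(a,1)$ on which $H<H_0$.
\end{proof}

\section{Obstructions from the Hutchings criterion}\label{sec:obs}

We now assume that $P(a,1)\into E(bc,c)$ and apply Proposition \ref{prop:crit}. For a pair $(\Lambda',\Lambda)$ we abbreviate $x(\Lambda),y(\Lambda),h(\Lambda)$ to $x,y,h$. Note that $h$ is even, because $I(\Lambda')$ is.

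We shall factor high powers $e_{p,q}^D$, and eliminate first the large factors and then the repeated ones. For $b=2-2/\ell$ this works as soon as $\cC$ contains a pair $(e_{2,1},\Gamma)$ with $y(\Gamma)\ge1$. We treat that case in Section \ref{ssec:good} and rule out the alternative in Section \ref{ssec:bad}.

\subsection{Large and repeated factors}

The second part of the next lemma is essentially \cite[Prop.~3.4]{CN} and \cite[Lem.~3.3]{Co}.

\begin{lemma}\label{lem:rep}
Let $(e_{p,q}^d,\Lambda)\in\cC$. Then $\operatorname{Area}\Delta(\Lambda)=d^2pq/2+O(d)$. If this pair occurs twice in a factorization, then
\[
xy=d^2pq,\qquad x+y=d(p+q+1)-1 .
\]
\end{lemma}

\begin{proof}
The action inequality gives $h\le m(\Lambda)\le x+y=O(d)$, so the first claim follows from \eqref{eq:pick}.

For a repeated pair, (b) gives $h=0$ and $\Lambda\cdot\Lambda=d^2pq$. Then \eqref{eq:pick} gives $B(\Lambda)=d(p+q+1)$, and the genus inequality forces $m(\Lambda)=1$. So $\Lambda$ is a single edge and $\Lambda\cdot\Lambda=xy$.
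\end{proof}

Suppose that the exponents $d$ of the pairs $(e_{p,q}^d,\Lambda)\in\cC$ are bounded in terms of $a,b,c$ alone. Then only finitely many such pairs are possible. For $D$ large in terms of $a,b,c$, the factorization of $e_{p,q}^D$ must therefore repeat a pair. We use this observation three times below.

\subsection{The case $y(\Gamma)\ge1$}\label{ssec:good}

Put $\beta=\min\{a+b,\ 2+ab/2\}$. The first term is the minimum for $a\le2$ and the second for $a\ge2$, provided that $b\le2$.

\begin{lemma}\label{lem:good}
Let $b=2-2/\ell=p/q$ in lowest terms, and let $e_{p,q}^D\in\cL$ with $D$ large. If $\cC$ contains a pair $(e_{2,1},\Gamma)$ with $y(\Gamma)\ge1$, then $bc\ge\beta$.
\end{lemma}

\begin{proof}
First, $\Gamma$ is elliptic. Otherwise $h(\Gamma)\ge2$, so $\Gamma$ has a vertex off the axes and $L(\Gamma)\ge x(\Gamma)+y(\Gamma)+2$. The genus inequality then gives $I(\Gamma)\ge8$, whereas $I(e_{2,1})=6$.

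Suppose that $bc<\beta$, and let $(e_{p,q}^d,\Lambda)\in\cC$. The action inequality reads $x+ay\le dq\,bc$. By (c),
\[
x\le\Gamma\cdot\Lambda\le e_{2,1}\cdot e_{p,q}^d=2dq .
\]
The genus inequality is $x+y\ge d(p+q+1)-1$, so $y\ge d(p-q+1)-1$. The form of $b$ means that $p$ is $2q-1$ or $2q-2$. Hence $p-q+1\ge p/2\ge q-1$, and we obtain
\begin{equation}\label{eq:three}
x+y\ge d(p+q),\qquad y\ge\frac{dp}2-1,\qquad x+2y\ge d(p+2q)-2 .
\end{equation}
For $a\le2$ write
\[
x+ay=(2-a)(x+y)+(a-1)(x+2y),
\]
and for $a\ge2$ write
\[
x+ay=(x+2y)+(a-2)y .
\]
In both cases \eqref{eq:three} gives $x+ay\ge dq\beta-\max\{2,a\}$. Since $bc<\beta$, this bounds $d$.

So some pair is repeated. For that pair, Lemma \ref{lem:rep} gives
\[
y=d^2pq/x\ge dp/2\ge d(q-1).
\]
If $y=d(q-1)$, then $p=2q-2$ and $x=2dq$. This gives $x+y=d(p+q+1)$, contrary to Lemma \ref{lem:rep}. Hence $y\ge d(q-1)+1$, and so $x+2y\ge d(p+2q)$.

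Thus the repeated pair satisfies \eqref{eq:three} without the terms $-1$ and $-2$. It follows that $x+ay\ge dq\beta$, which contradicts the action inequality.
\end{proof}

\subsection{Elimination of the case $y(\Gamma)=0$}\label{ssec:bad}

Put $c'=c+\frac13\max\{0,2-a\}$. In this subsection we assume that
\begin{equation}\label{eq:hyp}
\frac32<b<2,\qquad c'<\frac{13}6,\qquad c'<\frac{10}{2b+1}.
\end{equation}

\begin{lemma}\label{lem:U}
If $e_{2,1}^2\in\cL$, then $\cC$ can be chosen so that some pair in the factorization of $e_{2,1}^2$ has $y\ge1$.
\end{lemma}

\begin{proof}
List the numbers $c(i+bj)$, for integers $i,j\ge0$, with multiplicity as $c_0\le c_1\le\cdots$. The lattice points with $i+bj\le4$ are exactly the nine points of $\Delta(e_{2,1}^2)$. Thus $c_8=4c$. Counting further points gives $c_9\le(2b+1)c$ and $c_{10}\le c_{11}\le5c$.

For $r\ge3$ we have $rc\le rc'-\max\{0,2-a\}$. So \eqref{eq:hyp} implies
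\begin{equation}\label{eq:ck}
c_k<a+k-1\quad(k=9,10,11),\qquad c_{11}<11 .
\end{equation}

We keep the notation of the proof of Proposition \ref{prop:crit}, use $\Z/2$ coefficients, and take all perturbations small. Enclose $Y'$ in an irrational ellipsoid close to $E(bc,c)$. The ECH complex of its boundary has one generator $\zeta_k$ in each degree $2k$, with action close to $c_k$. Its differential vanishes, and $U\zeta_k=\zeta_{k-1}$ \cite[\S3.7, \S4.1]{Hl}.

Let $L_k$ be slightly larger than the action of $\zeta_k$. The cobordism maps from the ellipsoid to $Y'$ and from $Y'$ to $Y$ preserve the action filtration and commute with $U$. They are isomorphisms on unfiltered ECH (see \cite[Thm.~1.9]{HT}, \cite[Thm.~2.3]{Hq} and \cite[\S3]{H}). Let $z_k$ be a cycle on $Y$, of action less than $L_k$, representing the image of $\zeta_k$. Then $z_k\ne0$, and
\begin{equation}\label{eq:U}
Uz_k+z_{k-1}=\partial w_k
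\end{equation}
for some chain $w_k$ of odd degree and action less than $L_k$.

The only generator of $Y'$ with index $16$ and action less than $L_8$ is $e_{2,1}^2$. So we may take $z_8=\phi(e_{2,1}^2)$. If $z_8$ contains a generator other than $e_{1,0}^8$, that generator has $y\ge1$, and we use its current in the definition of $\cC$.

It remains to exclude $z_8=e_{1,0}^8$. We first note that $x(\Lambda)$ does not increase along holomorphic currents in $\R\times Y$. Indeed, the orbit $e_{0,1}$ has a small positive irrational rotation number, and its linking number with any other orbit $e_{p,q}$ or $h_{p,q}$ is $p$. So $x(\Lambda)$ is the integer part of the knot filtration associated with $e_{0,1}$. That filtration does not increase, by \cite[Lem.~5.1]{Hc}.

Now let $9\le k\le11$, and suppose that $e_{1,0}^{k-1}$ occurs in $z_{k-1}$. By \eqref{eq:U}, there is a holomorphic current to $e_{1,0}^{k-1}$ from some generator $\Lambda$ in $z_k$ or $w_k$. Hence $x(\Lambda)\ge k-1$. By \eqref{eq:ck} we must have $y(\Lambda)=0$. Then $\Lambda$ is a power of $e_{1,0}$ and has even degree, so it is $e_{1,0}^k$ and occurs in $z_k$.

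Starting from $z_8=e_{1,0}^8$, we conclude that $e_{1,0}^{11}$ occurs in $z_{11}$. Its action is close to $11$, which contradicts \eqref{eq:ck}.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $\cL$ contain $e_{2,1}$, $e_{2,1}^2$ and $e_{2,1}^D$ with $D$ large, and choose $\cC$ as in Lemma \ref{lem:U}. Then $\cC$ contains a pair $(e_{2,1},\Gamma)$ with $y(\Gamma)\ge1$.
\end{lemma}

\begin{proof}
Suppose not. Then the factorization of $e_{2,1}$ is the pair $(e_{2,1},e_{1,0}^3)$.

Let $(e_{2,1}^d,\Lambda)\in\cC$. By (c) we have $3y\le2d$. The action inequality $x+ay\le2dc$ then gives $x+2y\le2dc'<13d/3$. The genus inequality is $x+y-h/2\ge4d-1$. Together these yield
\begin{equation}\label{eq:bad}
3y\le2d,\qquad x+2y<\frac{13d}3,\qquad y+\frac h2<\frac d3+1 .
\end{equation}

The pair with $y\ge1$ provided by Lemma \ref{lem:U} must have $d=2$. For this pair, \eqref{eq:bad} and the genus inequality force $y=1$, $h=0$ and $x=6$. Its index is $16$, so it is $(e_{2,1}^2,\ e_{1,0}e_{5,1})$.

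Apply (c) with this pair. For every $(e_{2,1}^d,\Lambda)\in\cC$ with $d\ge3$ we get
\[
y+\max\{i+5j\mid(i,j)\in\Delta(\Lambda)\}\le4d .
\]
So $\Delta(\Lambda)$ lies in the trapezoid given by $i\ge0$, $0\le j\le y$ and $i+5j\le4d-y$. Since $y<d/3+1$, it follows that
\[
\operatorname{Area}\Delta(\Lambda)\le4dy-\frac72y^2\le\frac{17}{18}d^2+O(d).
\]
By Lemma \ref{lem:rep} this area is $d^2+O(d)$, so $d$ is bounded.

Hence the factorization of $e_{2,1}^D$ repeats a pair. For it $xy=2d^2$ and $x<4d$, so $2y\ge d+1$. By \eqref{eq:bad} we also have $3y\le d+2$. These two inequalities force $y=d=1$, which contradicts $3y\le2d$.
\end{proof}

\subsection{Proofs of the main results}

Lemmas \ref{lem:good} and \ref{lem:bad}, applied with $\cL=\{e_{2,1},e_{2,1}^2,e_{2,1}^D,e_{p,q}^D\}$, prove the following.

\begin{proposition}\label{prop:comb}
Let $b=2-2/\ell$ with $\ell\ge5$. If $P(a,1)\into E(bc,c)$ and \eqref{eq:hyp} holds, then $bc\ge\min\{a+b,\ 2+ab/2\}$. \qed
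\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
The upper bound follows from inclusion and Theorem \ref{thm:emb}(i). For the lower bound, suppose that there is an embedding with $bc<\beta$. By Proposition \ref{prop:comb}, it suffices to check \eqref{eq:hyp}.

If $2\le a\le a_\ell$, then $c'=c<2/b+a/2$, and \eqref{eq:hyp} follows from the definition of $a_\ell$. If $a\le2$, then
\[
c'<1+\frac ab+\frac{2-a}3\le1+\frac2b .
\]
We have $1+2/b\le13/6$ because $b\ge12/7$. We have $1+2/b<10/(2b+1)$ because $(2b-1)(b-2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
(i) Suppose that there is an embedding with $a\le b$ and $bc<a+b$. Then $c<2$. After increasing $b$ slightly, we may assume that $b=p/q$ is rational.

Factor $e_{1,0}^re_{p,q}$ with $r$ large. One of the pairs has the form $(e_{1,0}^ke_{p,q},\Lambda)$, and it satisfies
\[
p+q+2k\le x+y\le x+ay\le c(p+k).
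\]
As $c<2$, this bounds $k$. So the factorization contains another pair $(e_{1,0}^n,\Gamma)$. For it,
\[
2n=I(\Gamma)\ge2\big(x(\Gamma)+y(\Gamma)\big)-h(\Gamma)\ge2(2n-1).
\]
Hence $n=1$, and $\Gamma$ is $e_{1,0}$ or $e_{0,1}$.

By (b) we have $\Lambda\cdot\Gamma=q$. So one of $x,y$ equals $q$, and the other is at least $p+2k$. In either case $x+ay\ge p+2k+aq$. The action inequality and $c<2$ now give $p+aq\le cp$, that is, $a+b\le bc$. This is a contradiction.

(ii) With $N=\lfloor b\rfloor+1$ we have
\[
a+b-(N+ab/N)=(a-N)(1-b/N)>0 .
\]
Now apply Theorem \ref{thm:emb}(i).

(iii) Suppose that there is an embedding with $b=3/2$, $a\le5/3$ and $3c<3+2a$. Factor $e_{3,2}^D$ with $D$ large. A pair $(e_{3,2}^d,\Lambda)$ satisfies
\[
x+y\ge6d-1,\qquad x<3d+a(2d-y).
\]
Hence $(a-1)(2d-y)>d-1$, and in particular $y<2d$. Using $a\le5/3$, we obtain
\[
y<\frac{d+3}2,\qquad x<\frac{19d-5y}3 .
\]
The area of $\Delta(\Lambda)$ is therefore at most $xy\le\frac{11}4d^2+O(d)$. By Lemma \ref{lem:rep} it is $3d^2+O(d)$. So $d$ is bounded, and some pair is repeated.

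For that pair $xy=6d^2$ and $x<6d$, so $y\ge d+1$. This contradicts $y<(d+3)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inclusion is optimal for all $1\le a\le2$ in each of the listed cases. For $b\ge2$ this is Theorem \ref{thm:window}(i). For $b=1$, which is the case $\ell=2$, it is \cite[Thm.~1.5]{H}. For $b=2-2/\ell$ with $\ell\ge7$ it is Theorem \ref{thm:obs}.

For every other $b$ under consideration we have $N=2$ and $2\kappa=2/(2-b)\notin\Z$. Theorem \ref{thm:emb}(ii) with $a=2$ then gives an embedding $P(2,1)\into E(bc,c)$ with $bc<2+b$.
\end{proof}

\section{Prospects on extending Theorem \ref{thm:main}}\label{sec:open}

At the four excluded values Theorem \ref{thm:emb}(ii) does not apply, and we know of no embedding that beats inclusion for $a\le2$. Our proof of optimality does not reach $a=2$ there, because \eqref{eq:hyp} can fail. Theorem \ref{thm:window} and Proposition \ref{prop:comb} show that inclusion is optimal in the following ranges:
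\[
\begin{array}{c|cccc}
b&4/3&3/2&8/5&5/3\\ \hline
a\le{}&4/3&5/3&12/7&15/8
\end{array}
\]
The last two entries come from solving $1+a/b+(2-a)/3\le13/6$.

For general $b$, the value of $a$ at which inclusion first fails to be optimal lies between $b$ and $\lfloor b\rfloor+1$. Under the hypotheses of Theorem \ref{thm:emb}(ii) it is strictly smaller than $\lfloor b\rfloor+1$. Our construction is perturbative and does not determine this value.

\end{document}
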